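\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering,margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\title[The first move in chomp on numerical semigroups]{A short proof of the first-move bound for chomp on numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-Marco and Knauer proved that if the first player wins chomp on a numerical semigroup with Frobenius number $g$ and $n\geq 1$ gaps, then some winning first move is less than $2^{g2^n}$. It follows that the winner is decidable. We give a short, self-contained proof of this theorem which needs no periodicity argument and yields the smaller bound $g+2^{g2^{n-1}}$. The method also covers numerical semigroups with torsion, and for numerical semigroups a finer count gives the bound $2^{3\cdot 2^n}$.
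\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a poset with a least element $0$. In \emph{chomp}, players $A$ and $B$ move in turn, with $A$ going first. A move picks one of the remaining elements and deletes it together with everything above it, and the player who picks $0$ loses. Schuh's game of divisors~\cite{Schuh} and Gale's chocolate bar~\cite{Gale} are the classical instances; see~\cite{FR} for a survey.

Garc\'ia-Marco and Knauer~\cite{GK} initiated the study of this game on \emph{numerical semigroups}. These are the submonoids $\mS$ of $\N=\{0,1,2,\ldots\}$ with finite complement, ordered so that picking $y$ deletes $y+\mS$. The elements of $\N\setminus\mS$ are the \emph{gaps} of $\mS$. We write $n$ for their number and $g$ for the largest one, the \emph{Frobenius number}. We assume throughout that $\mS\neq\N$, so that $g,n\geq1$; on $\N$ itself, $A$ wins by picking $1$.

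A first move leaves finitely many elements, so a finite search tells whether it wins. There are, however, infinitely many first moves. The main general result of~\cite{GK} reduces them to finitely many.

\begin{theorem}[{\cite[Theorem 6.5]{GK}}]\label{thm:GK}
If $A$ wins chomp on $\mS$, then some winning first move is less than $2^{g2^n}$.
\end{theorem}

The only earlier proof we know is the original one. It encodes a position by its least deleted integer $x$ and a set of gaps, and two lemmas describe how this code behaves under moves and translations. The winning codes at $x$ form a table $W_x$. Assuming that no small first move wins, the proof finds two equal blocks of $g$ consecutive tables and deduces that the tables are eventually periodic. This deduction uses two nested minimal counterexamples, and treats separately the moves above $x$, slightly below $x$ and far below $x$.

We record something different: which positions have a winning move \emph{smaller than $x$}. This one set $V_x$ accounts for all moves below $x$, near or far, and so it determines the distance from $x$ to the next winning first move. Hence the sets $V_x$ are pairwise distinct until the smallest winning first move is reached, and it only remains to count them. The two lemmas, the blocks, the periodicity and the case analysis are no longer needed.

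The use of translation invariance, and the idea of describing a set by its minimum and a set of gaps, come from~\cite{GK}. The sets $V_x$ are an analogue of the \emph{instant winners} used for three-rowed chomp by Zeilberger~\cite{Z} and by Friedman and Landsberg~\cite{FL}. The distinctness argument is the familiar one which shows that a shortest word accepted by a finite automaton visits no state twice~\cite{RS}. Related finiteness arguments for games appear in the work of Byrnes~\cite{Byrnes} and Landman~\cite{Landman}. None of these works is used in our proofs.

\subsubsection*{Results and structure of the paper:} Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:GK}, with a smaller bound (Theorem~\ref{thm:main}). The later sections are complements. In Section~\ref{sec:sharper} we count more carefully and remove $g$ from the exponent (Theorem~\ref{thm:gaps}). This gives a positive answer to the question in~\cite[Section 8]{GK} of whether the bound can be improved. In Section~\ref{sec:torsion} we apply the argument to semigroups with torsion (Theorem~\ref{thm:torsion}). Section~\ref{sec:conclude} discusses what remains open.

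\section{The smallest winning first move}\label{sec:proof}

In this section we prove Theorem~\ref{thm:GK} directly from the rules of the game. A \emph{position} is a down-set of $\mS$, regarded as the set of remaining elements. It is \emph{winning} if the player to move has a winning strategy, and \emph{losing} otherwise. The empty position counts as winning, since the opponent has just picked $0$. A \emph{winning move} is one that leaves a losing position. Words such as ``smaller'' refer to the usual order of the integers.

An \emph{ideal} is a possibly empty set $I\subseteq\N$ with $I+\mS\subseteq I$. For an integer $x>g$ we put
\[
P_x(I):=\mS\setminus(x+I),\qquad
V_x:=\{\text{ideals } I \mid P_x(I)\text{ has a winning move smaller than }x\}.
\]
Thus $P_x(\emptyset)$ is the initial position, and $P_x(j+\mS)$ is the position after the first move $x+j$.

\begin{theorem}\label{thm:main}
If $A$ wins chomp on $\mS$, then the smallest winning first move $w$ satisfies
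\[
w\leq g+2^{g2^{n-1}}<2^{g2^n}.
\]
\end{theorem}

\begin{proof}
We may assume $w>g$, and we consider the sets $V_x$ with $g<x\leq w$.

\smallskip
\emph{Step 1: these sets are pairwise distinct.} Since $x>g$, the moves in $P_x(I)$ that are not smaller than $x$ are exactly the integers $x+j$ with $j\in\N\setminus I$. Therefore
\begin{equation}\label{eq:rec}
P_x(I)\text{ is winning}\iff I\in V_x,\ \text{ or }\ P_x\bigl(I\cup(j+\mS)\bigr)\text{ is losing for some }j\in\N\setminus I.
\end{equation}
Suppose that $V_x=V_{x'}$. A nonempty ideal $I$ has finite complement in $\N$, and by~\eqref{eq:rec} and induction on $|\N\setminus I|$, the positions $P_x(I)$ and $P_{x'}(I)$ have the same outcome. But $w-x$ is the least $j\in\N$ for which $P_x(j+\mS)$ is losing, and likewise for $x'$. So $w-x=w-x'$, that is, $x=x'$.

\smallskip
\emph{Step 2: there are at most $u:=2^{g2^{n-1}}$ of them.} The moves smaller than $x$ are the same in every $P_x(I)$, and each of them deletes all integers $\geq x+g$. Hence, for given $x$, whether $I\in V_x$ depends only on the \emph{trace} $I\cap[0,g-1]$. As $x\leq w$, we have $\emptyset\notin V_x$, so $V_x$ is specified by a set of nonempty traces. A trace with least element $j$ contains $(j+\mS)\cap[0,g-1]$. It is thus determined by $j$ and by the set of gaps $c$ such that $j+c$ lies in it, and the gap $g$ is never in this set. So there are at most $g2^{n-1}$ nonempty traces, and at most $u$ sets of them.

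\smallskip
The two steps give $w-g\leq u$. Since $u\geq 2^g>g$, we have $g+u<2u\leq u^2=2^{g2^n}$.
\end{proof}

Decidability follows. Given generators of $\mS$, one computes $g$ and $n$ and then solves the finite game left by each first move up to the bound. One may also stop earlier: if $V_x=V_{x'}$ with $g<x<x'$, and no first move smaller than $x'$ wins, then Step~1 shows that $B$ wins. Here is the smallest instance.

\begin{exam}
Let $\mS=\langle2,3\rangle$, so that $g=1$. The two traces are those of the ideals $\emptyset$ and $\mS$. The first moves $2$ and $3$ leave the chains $\{0,3\}$ and $\{0,2,4\}$. In $P_4(\mS)=\{0,2,3,5\}$ the same moves leave $\{0,3\}$ and $\{0,2\}$. All these chains are winning positions, so $V_4$ is empty. The set $V_2$ is also empty, because the only move smaller than $2$ is $0$. Hence $B$ wins.
\end{exam}

\section{Two sharper bounds}\label{sec:sharper}

By Step~1, any estimate for the number of sets $V_x$ with $g<x\leq w$ is a bound on $w-g$. This section gives two further estimates. We continue to assume that $A$ wins and that $w$ is the smallest winning first move.

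The first bound is singly exponential in a polynomial of $g$ when the \emph{multiplicity} of $\mS$, its least positive element, is fixed.

\begin{prop}\label{prop:mult}
If $\mS$ has multiplicity $m$, then $w\leq g+2^{(\lceil g/m\rceil+1)^m}$.
\end{prop}

\begin{proof}
The residue classes modulo $m$ split $[0,g-1]$ into $m$ progressions with at most $\lceil g/m\rceil$ terms each. A trace meets each progression in a possibly empty final segment. So there are at most $(\lceil g/m\rceil+1)^m$ traces, and we use this count in Step~2.
\end{proof}

For the second bound we count the positions reached after a move smaller than $x$, instead of the positions before it.

\begin{theorem}\label{thm:gaps}
We have $w<2^{3\cdot2^n}$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the set of pairs $(k,D)$ such that $D$ is a nonempty set of gaps and $k$ is an integer with $1\leq k\leq\min D$. For $g<x\leq w$, put
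\[
L_x:=\bigl\{(k,D)\in\Pi \mid x-k\in\mS\text{ and }\mS\setminus\bigl(x-k+(\mS\cup D)\bigr)\text{ is a losing position}\bigr\}.
\]
In $P_x(I)$, a move $x-k\in\mS$ with $k\geq1$ leaves $\mS\setminus(x-k+(\mS\cup D))$, where $D=(k+I)\setminus\mS$. If $D$ is empty, this is the position after the first move $x-k<w$, so it is not losing. Otherwise $(k,D)\in\Pi$. Consequently,
\[
I\in V_x\iff \bigl(k,(k+I)\setminus\mS\bigr)\in L_x\ \text{ for some }k\geq1.
\]
Thus $L_x$ determines $V_x$, and Step~1 gives $w\leq g+2^{|\Pi|}$.

Let $c_1<\cdots<c_n$ be the gaps. The map $s\mapsto c_i-s$ sends the $c_i+1-i$ elements of $\mS\cap[0,c_i]$ injectively into $\{c_1,\ldots,c_i\}$, which gives the well-known inequality $c_i\leq2i-1$. Grouping the pairs by $\min D$, we obtain
\[
|\Pi|=\sum_{i=1}^n c_i\,2^{n-i}<2^n\sum_{i\geq1}\frac{2i-1}{2^i}=3\cdot2^n.
\]
As $g=c_n\leq 2n-1$, it follows that $w\leq 2n-1+2^{3\cdot2^n-1}<2^{3\cdot2^n}$.
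\end{proof}

\section{Semigroups with torsion}\label{sec:torsion}

Theorem~\ref{thm:GK} is extended in~\cite[Theorem 7.10]{GK} to a larger class of monoids. We now check that the same two steps work there.

Let $T$ be an abelian group of finite order $t$. In this section $\mS$ is an \emph{ordered numerical semigroup with torsion}, that is, an infinite submonoid of $\N\times T$ in which only the neutral element has first coordinate $0$. As before, picking $y$ deletes $y+\mS$. Let $G\subseteq\Z\times T$ be the group generated by $\mS$, and call the first coordinate of $z\in G$ its \emph{degree} $\deg z$. Write $\deg G=d\Z$ with $d\geq1$, and put $H:=\{z\in G\mid\deg z\geq0\}$. The \emph{gaps} are the elements of $H\setminus\mS$.

There are finitely many gaps. Indeed, fix $s\in\mS$ of positive degree. The group $G/\Z s$ is finite, and the image of $\mS$ is a submonoid that generates it, hence is the whole group. So each of the finitely many cosets of $\Z s$ contains a set $z+\N s\subseteq\mS$, which omits only finitely many elements of that coset lying in $H$.

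Let $n$ be the number of gaps and $g$ the largest degree of a gap. The degenerate case in which no gap has positive degree is solved in Remark~\ref{rem:degenerate}.

\begin{theorem}\label{thm:torsion}
Suppose that $g\geq1$. If $A$ wins chomp on $\mS$, then the least degree $w$ of a winning first move satisfies
\[
w\leq g+2^{gt2^{n-1}}<2^{gt2^n}.
\]
\end{theorem}

\begin{proof}
We may assume $w>g$. Choose one element $x\in G$ in each of the $(w-g)/d$ degrees $g+d,g+2d,\ldots,w$. An ideal is now a set $I\subseteq H$ with $I+\mS\subseteq I$. For each chosen $x$, let $V_x$ consist of the ideals $I$ such that $P_x(I):=\mS\setminus(x+I)$ has a winning move of degree less than $\deg x$.

Since $x+H\subseteq\mS$, the equivalence~\eqref{eq:rec} holds with $H$ in place of $\N$. Nonempty ideals have finite complement in $H$, so by induction $V_x$ determines for which of them $P_x(I)$ is losing. In particular it determines $w-\deg x$, the least degree of an element $j\in H$ for which $P_x(j+\mS)$ is losing. Hence the sets $V_x$ are pairwise distinct.

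A move of degree less than $\deg x$ is available in every $P_x(I)$ and deletes all elements of degree at least $\deg x+g$. So whether $I\in V_x$ depends only on the trace $\{j\in I\mid\deg j<g\}$, and again $\emptyset\notin V_x$. A nonempty trace is determined by one of its elements $j$ of least degree, together with the set of gaps $c$ such that $j+c$ lies in it. There are at most $gt/d$ choices for $j$, and no gap of degree $g$ can occur. Therefore
\[
(w-g)/d\leq u:=2^{(g/d)t2^{n-1}}.
\]
Since $u\geq2$, we get $w-g\leq du\leq u^d=2^{gt2^{n-1}}$. Finally, $u^d>g$ gives $g+u^d<u^{2d}=2^{gt2^n}$.
\end{proof}

\begin{rema}\label{rem:degenerate}
Suppose that no gap has positive degree. Then $\mS$ has $n+1$ elements in each of the degrees $d,2d,\ldots$, and two distinct elements are comparable exactly when their degrees differ. If $n$ is odd, $B$ wins by splitting each positive degree into pairs and always answering with the partner of $A$'s move. If $n$ is even, $A$ wins with any move of degree $d$, which leaves $0$ and an antichain of even size. So $w=d$ whenever $A$ wins.

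For $g=0$ the bound of~\cite[Theorem 7.10]{GK} reads $w\leq1$. It therefore holds once the degrees are divided by $d$, which does not change the game. This normalization is needed only in the degenerate case.
\end{rema}

\section{Concluding remarks}\label{sec:conclude}

We have bounded the smallest winning first move by counting what the game below a threshold can tell the game above it. The resulting general bounds are still doubly exponential in $n$, and we do not claim that they are close to the truth. The values computed in~\cite{GK} are far smaller; for instance, $w=25$ for $\langle6,7,11\rangle$. Our count allows every set of nonempty traces, although presumably few of them arise as some $V_x$. It is natural to ask whether the number that do arise for a given semigroup is at most singly exponential in $n$. By Step~1, the same would then hold for $w$.

\end{document}
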